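\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof that equivariant Heegaard genus is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor proved that, for cyclic group actions on 3-manifolds, an equivariant connected sum can have equivariant Heegaard genus less than, equal to, or greater than the sum of the equivariant Heegaard genera of its two irreducible factors. We give an elementary proof. The upper bounds come from explicit splittings and the lower bounds come from first homology. The argument also gives sub-additive examples for every order $k\geq 2$, rather than only for large $k$.
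\end{abstract}

\maketitle

\section{Introduction}

In this paper $W$ denotes a closed, connected, oriented 3-manifold and $G$ a finite group acting on it faithfully by orientation-preserving diffeomorphisms. A Heegaard splitting $W=V\cup V'$ is \defn{equivariant} if $G$ preserves each of the two handlebodies. The least genus of such a splitting is the \defn{equivariant Heegaard genus} $\g(W;G)$. Suppose that $S\subset W$ is a separating sphere, each of whose sides is invariant. Cutting along $S$ and capping off with balls produces $W|_S=W_1\sqcup W_2$. The action extends to the two \defn{factors} $W_1$ and $W_2$, and
\[
\g(W|_S;G)=\g(W_1;G)+\g(W_2;G).
\]
When $G$ is trivial, Haken's lemma \cite{Haken} gives $\g(W;G)=\g(W|_S;G)$. It is natural to ask what survives in the presence of a group.

\medskip
\textbf{Question:} How does $\g(W;G)$ compare with $\g(W|_S;G)$?
\medskip

Taylor \cite{Taylor} showed that all three possibilities occur. Our purpose is to give a simple proof of his theorem, in the following slightly stronger form.

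\begin{theorem*}
Let $G$ be cyclic of any order $k\geq 2$. Each of the following holds for some action of $G$ on a closed 3-manifold $W$ and some invariant essential sphere $S\subset W$ whose two factors are irreducible:
\begin{enumerate}
\item $\g(W;G)<\g(W|_S;G)$;
\item $\g(W;G)=\g(W|_S;G)$;
\item $\g(W;G)=\g(W|_S;G)+k-1$.
\end{enumerate}
For each fixed $k$, there are examples of \textup{(3)} with $\g(W;G)$ as large as desired.
\end{theorem*}

We prove (1) as Theorem \ref{sub}, (2) as Theorem \ref{add}, and (3) as Theorem \ref{super}. In \cite{Taylor}, conclusion (1) is obtained for large $k$, with the remark that $k\geq 7$ is enough. That paper also proves general bounds on $\g(W;G)$, which we do not revisit.

The only earlier proof known to us is Taylor's. His examples are cyclic branched covers of composite knots in $S^3$. He studies them in the quotient orbifold, using Zimmermann's description of quotients of handlebodies \cite{Zimmermann}. Conclusion (1) is deduced from known examples of tunnel number degeneration, such as Morimoto's \cite{Morimoto95}, and (2) from theorems on bridge numbers, including Doll's \cite{Doll}. Conclusion (3) is the hardest. It uses an orbifold version of Taylor--Tomova thin position \cite{TT}, the high distance knots of \cite{MMS}, and theorems bounding Hempel distance.

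\subsection*{Homology and Outline}

Nothing in the theorem requires the quotient to be $S^3$, and we choose actions whose quotients have plenty of homology. If the invariant part of $H_1(W;\F_p)$ has dimension $d$, where $p\nmid k$, then an Euler characteristic count gives
\[
\g(W;G)\geq k(d-1)+1.
\]
We prove this in Section \ref{sec:general}. The number $d$ is additive, so the right-hand side is super-additive by exactly $k-1$. This accounts for (3). In Section \ref{sec:products} we obtain both (2) and (3) from sums of two copies of $(\text{surface})\times S^1$. In Section \ref{sec:sub} we obtain (1) by building a manifold for which the same bound is large enough to accommodate an extra summand, namely a cyclic branched cover of the trefoil. Apart from textbook facts, the one result we quote is Milnor's description of these covers \cite{Milnor}. It serves only to show that they are irreducible and different from $S^3$.

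The techniques have precedents. The count in Section \ref{sec:general} is a standard transfer argument (see \cite[Chapter III]{Bredon}), and the splitting of $(\text{surface})\times S^1$ is the usual one (see \cite{Schultens}). The splitting in Theorem \ref{super} is the lift of the familiar construction that adds one tunnel in a summing sphere. The splitting in Theorem \ref{sub} is an equivariant form of a construction of Morimoto \cite[Proposition 3.1]{Morimoto07}, which matches a free tangle decomposition of one knot with a bridge decomposition of another. See also Kobayashi \cite{Kobayashi}, Schirmer's extension to free decompositions in arbitrary closed 3-manifolds \cite[Lemma 3.5]{Schirmer}, and the examples of Li and Qiu \cite{LiQiu}. What we add is a choice of examples for which homology supplies all the lower bounds that are needed.

\section{General notions and a lower bound}\label{sec:general}

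For a codimension zero submanifold $B\subset A$, we write $A\setminus B$ for the closure of the complement. Corners are smoothed without comment. We often use the fact that a connected, orientable 3-manifold obtained by gluing handlebodies along disjoint discs in their boundaries is a handlebody.

Fix a prime $p$ not dividing $|G|$. All homology has coefficients in $\F_p$. We set
\[
d(W)=\dim H_1(W)^G,
\]
the dimension of the subspace fixed by $G$. By the Mayer--Vietoris sequence, if $W|_S=W_1\sqcup W_2$, then $H_1(W)=H_1(W_1)\oplus H_1(W_2)$ as $G$-modules. Thus both $\dim H_1$ and $d$ are additive.

\begin{lemma}\label{lower}
We have $\g(W;G)\geq \dim H_1(W)$ and $\g(W;G)\geq |G|\,(d(W)-1)+1$.
\end{lemma}

\begin{proof}
Let $V$ be one handlebody of an equivariant splitting of genus $g$. The map $H_1(V)\to H_1(W)$ is onto, which gives the first inequality. Since we can average over $G$, taking invariants is exact, so $\dim H_1(V)^G\geq d(W)$.

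Triangulate $V$ invariantly, so that an element of $G$ preserving a simplex fixes it pointwise. The invariant $i$-chains have dimension $n_i$, the number of orbits of $i$-simplices. By exactness, the complex of invariant chains has homology $H_*(V)^G$. Counting orbits by Burnside's formula, we get
\[
1-\dim H_1(V)^G=\sum_i(-1)^i n_i=\frac{1}{|G|}\sum_{\sigma\in G}\chi(V^\sigma),
\]
where $V^\sigma$ is the fixed set of $\sigma$ in $V$. The identity contributes $\chi(V)=1-g$ to the sum. Any other $\sigma$ preserves orientation, so its fixed set in $W$ is a union of disjoint circles, possibly empty. Hence $V^\sigma$ consists of circles, arcs and points, and $\chi(V^\sigma)\geq 0$. It follows that $1-d(W)\geq(1-g)/|G|$.
\end{proof}

From now on $G=\langle\gamma\rangle$ is cyclic of order $k\geq 2$. A disc or ball is \defn{rotated} if $\gamma$ acts on it as a rotation through $2\pi/k$. An \defn{axial cylinder} is a product $D\times I$ of a rotated disc and an interval on which $G$ acts trivially. Its \defn{side} is $\partial D\times I$ and its \defn{caps} are the two components of $D\times\partial I$. We use the following building blocks.

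\begin{itemize}
\item For $h\geq1$, let $Q_h$ be the genus $kh$ surface obtained from a rotated disc by adding $kh$ handles, away from the center, in $h$ free orbits. The center remains a fixed point. The space $H_1(Q_h)$ has a basis that $G$ permutes freely in $2h$ orbits, so $\dim H_1(Q_h)^G=2h$.

\item Let $Y$ be the genus $k-1$ handlebody obtained by joining two rotated balls with $k$ disjoint 1-handles that $G$ permutes cyclically. The action on $\partial Y$ has four fixed points. The $k$-fold cyclic branched cover of a trivial 2-string tangle is $Y$, as one sees by cutting the tangle along a disc separating its strings.
\end{itemize}

\begin{remark}
Our requirement that $G$ preserve each handlebody agrees with \cite[Section 2]{Taylor}, where invariant Heegaard surfaces descend to Heegaard surfaces of the quotient orbifold. It is a real restriction only when $k=2$. Indeed, in all our examples $\gamma$ has a fixed point about which it rotates through $2\pi/k$. If $\gamma$ exchanged the sides of an invariant surface, that point would lie on the surface and the derivative there would have eigenvalue $-1$.
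\end{remark}

\section{Examples of additivity and super-additivity}\label{sec:products}

Let $F$ be a closed, connected, oriented surface of genus $g\geq1$, on which $G$ acts faithfully, preserving orientation, with at least two fixed points $x$ and $y$. Let $M=F\times S^1$, with $G$ acting trivially on $S^1$. The universal cover of $M$ is $\mathbb R^3$, so $M$ is irreducible and is not $S^3$. In particular, the summing sphere in a connected sum of two copies of $M$ is essential.

Choose disjoint invariant discs $D_x$ and $D_y$ about $x$ and $y$, and divide $S^1$ into two arcs $I_1$ and $I_2$. Set
\begin{equation}\label{standard}
V=\big((F\setminus D_x)\times I_1\big)\cup(D_y\times I_2),
\qquad
V'=\big((F\setminus D_y)\times I_2\big)\cup(D_x\times I_1).
\end{equation}
Each is an invariant genus $2g$ handlebody with a 1-handle attached, so $M=V\cup V'$ is an equivariant splitting of genus $2g+1$. Since $\dim H_1(M)=2g+1$, Lemma \ref{lower} gives
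\begin{equation}\label{product}
\g(M;G)=2g+1.
\end{equation}

\begin{theorem}\label{add}
For every $k\geq2$, there are a closed $G$-manifold $W$ and an invariant essential sphere $S\subset W$ with two irreducible factors such that
\[
\g(W;G)=\g(W|_S;G)=4k-2.
\]
\end{theorem}

\begin{proof}
Take $F=\partial Y$, so that $g=k-1$. There is a third fixed point $z\in F$. For $t\in\partial I_1$, the fixed point $(z,t)$ lies on the Heegaard surface of \eqref{standard}. Let $B$ be a small invariant ball about this point, meeting each of $V$ and $V'$ in a half-ball. Let $W$ be the double of $M\setminus B$ along $S=\partial B$. Both factors are copies of $M$, so $\g(W|_S;G)=4k-2$ by \eqref{product}.

Doubling $V\setminus B$ and $V'\setminus B$ along the discs in which they meet $S$ gives an equivariant splitting of $W$ of genus $4k-2$. It is minimal, since $\dim H_1(W)=4k-2$.
\end{proof}

\begin{theorem}\label{super}
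For every $k\geq2$ and $h\geq1$, there are a closed $G$-manifold $W$ and an invariant essential sphere $S\subset W$ with two irreducible factors such that
\[
\g(W|_S;G)=4kh+2
\qquad\text{and}\qquad
\g(W;G)=4kh+k+1.
\]
\end{theorem}

\begin{proof}
Let $F$ be $Q_h$ capped off with a rotated disc. Then $F$ has genus $kh$ and two fixed points, and $d(M)=2h+1$. Let $C=D_y\times I_2$ and $V_0=(F\setminus D_x)\times I_1$. Then $M\setminus C=V_0\cup V'$, where $V_0$ meets $C$ in its caps and $V'$ meets $C$ in its side. Using a star to denote a mirror copy, form
\[
W=(M\setminus C)\cup\big(\partial C\times[0,1]\big)\cup(M\setminus C)^*,
\qquad S=\partial C\times\{1/2\}.
\]
Both factors are copies of $M$, so $\g(W|_S;G)=4kh+2$ by \eqref{product}. Since $d(W)=4h+2$, Lemma \ref{lower} gives
\[
\g(W;G)\geq k(4h+1)+1=4kh+k+1.
\]

For the reverse inequality, let $\Delta$ be a union of $k$ disjoint discs in the interior of the side of $C$, permuted cyclically by $G$. Let $P=\partial C\setminus\Delta$. Then $W$ is the union of the invariant submanifolds
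\[
V_0\cup\big(P\times[0,1]\big)\cup V_0^*
\qquad\text{and}\qquad
V'\cup\big(\Delta\times[0,1]\big)\cup (V')^*,
\]
which have disjoint interiors. The first is a handlebody, because the handlebody $P\times[0,1]$ meets each of $V_0$ and $V_0^*$ in two discs. The second consists of two handlebodies of genus $2kh+1$ joined by $k$ 1-handles, so it is a handlebody of genus $4kh+2+(k-1)$.
\end{proof}

\section{Examples of sub-additivity}\label{sec:sub}

We construct two irreducible $G$-manifolds $M$ and $X$, neither of them $S^3$, such that the equivariant Heegaard genus of their sum is at most that of $M$ alone.

\subsection{The first factor}

Let the circle act on the solid torus $T=D^2\times S^1\subset\mathbb C^2$ by
\[
\lambda\cdot(z,w)=(\lambda z,\lambda^p w),
\]
and let $\gamma$ act as $\lambda=e^{2\pi i/k}$. Since $p\nmid k$, the action of $G$ on $T$ is free. Divide $\partial T$ into two annuli $A$ and $A'$, each a union of circle orbits. Each of them winds $p$ times around $T$.

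Let $Q=Q_1$, and let $G$ act on $Q\times I$ through the first factor. Identify $\partial Q\times I$ equivariantly with $A$ to form
\[
N=T\cup_A(Q\times I),
\qquad
\partial N=(Q\times\partial I)\cup A'.
\]
Let $M=N\cup N^*$ be the double of $N$. Again a star denotes a mirror copy.

\begin{lemma}\label{first}
The manifold $M$ is irreducible, is not $S^3$, and has $\g(M;G)\geq3k+1$.
\end{lemma}

\begin{proof}
The manifold $M$ is the union, along a torus, of $Q\times S^1$ and $T\cup_{A'}T^*$. The circle action makes the second piece a Seifert fibered space over a disc with two exceptional fibers of multiplicity $p$. Each piece is thus a Seifert fibered space with boundary, other than a solid torus. Such a space is irreducible and has incompressible boundary (see \cite[Chapter VI]{Jaco}). An innermost disc argument then shows that $M$ is irreducible.

The core of $A$ bounds in $Q\times I$ and winds $p$ times around $T$. It is therefore zero in the $\F_p$-homology of both, and the Mayer--Vietoris sequence gives $H_1(N)=H_1(T)\oplus H_1(Q)$. The surface $\partial N$ consists of two copies of $Q$ joined by an annulus. So $H_1(\partial N)$ is spanned by two copies of $H_1(Q)$, and its image in $H_1(N)$ is the summand $H_1(Q)$. A second use of Mayer--Vietoris gives an isomorphism of $G$-modules
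\[
H_1(M)\cong H_1(T)\oplus H_1(Q)\oplus H_1(T^*).
\]
In particular, $M$ is not $S^3$. The action of $G$ on $T$ is part of a circle action, so it is trivial on $H_1(T)$, and likewise on $H_1(T^*)$. Hence $d(M)=1+2+1=4$, and Lemma \ref{lower} gives $\g(M;G)\geq 3k+1$.
\end{proof}

\begin{lemma}\label{drill}
If $D\subset Q$ is a small rotated disc about the fixed point, then $N\setminus(D\times I)$ is a handlebody of genus $2k+1$.
\end{lemma}

\begin{proof}
The surface $Q\setminus D$ has genus $k$ and two boundary components, so it is a collar of $\partial Q$ with $2k$ bands attached. Hence $N\setminus(D\times I)$ is a solid torus with $2k$ 1-handles attached.
\end{proof}

\subsection{The second factor}

Let $X$ be the $k$-fold cyclic cover of $S^3$ branched over the trefoil. Identify the deck group with $G$ so that $\gamma$ rotates through $2\pi/k$ about the fixed circle. This is the Brieskorn manifold $M(2,3,k)$, and the main theorem of \cite{Milnor} specializes as follows.

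\begin{theorem}[Milnor]\label{milnor}
The manifold $X$ is the quotient of a simply connected 3-dimensional Lie group by a discrete subgroup. For $k=2,3,4,5$, the Lie group is $SU(2)$ and the subgroup has order $3,8,24,120$, respectively. For $k\geq6$, the Lie group is diffeomorphic to $\mathbb R^3$.
\end{theorem}

Consequently, $X$ is irreducible and is not $S^3$. In particular, $\g(X;G)\geq1$.

\begin{lemma}\label{second}
There are an axial cylinder $B\subset X$ and a decomposition $X\setminus B=\tau\cup Z$ into invariant submanifolds with disjoint interiors such that:
\begin{enumerate}
\item[(a)] $\tau$ is a union of $k$ disjoint 1-handles attached to $B$. Their feet lie in the interiors of the caps of $B$ and miss the centers of the caps. The rest of $\partial B$ lies in $Z$.
\item[(b)] $Z$ is obtained from a collar on the side of $B$ by joining a ball to it with $k$ 1-handles. This ball and these handles are disjoint from the side of $B$.
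\end{enumerate}
\end{lemma}

\begin{proof}
A 2-bridge sphere for the trefoil lifts to a splitting of $X$ into two copies $Y$ and $Y'$ of the handlebody from Section \ref{sec:general}. Write $Y'=\beta_0\cup\beta_1\cup\tau$, where $\beta_0$ and $\beta_1$ are the rotated balls and $\tau$ is the union of the $k$ 1-handles. Let $\beta$ be one of the two rotated balls of $Y$.

The fixed set of $X$ is a single circle. Hence the axis of $\beta$ joins the axis of $\beta_0$ to the axis of $\beta_1$. Let $\nu\subset\beta$ be an axial cylinder about the axis of $\beta$, with caps on $\partial\beta$, and so thin that it misses the 1-handles of both $Y$ and $Y'$. Set
\[
B=\beta_0\cup\nu\cup\beta_1,
\qquad
Z=Y\setminus\nu.
\]
Then $B$ is an axial cylinder whose side is the side of $\nu$ and whose caps are the remaining parts of $\partial\beta_0$ and $\partial\beta_1$. The feet of $\tau$ lie in the interiors of these caps. They miss the centers because $\tau$ contains no fixed points. The rest of $\partial B$ lies in $Y\setminus\nu$, which proves (a).

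The solid torus $\beta\setminus\nu$ is a collar on the side of $\nu$. We obtain $Z$ from it by adding the other ball of $Y$ and the $k$ 1-handles of $Y$, which proves (b).
\end{proof}

\subsection{The sum}

\begin{theorem}\label{sub}
For every $k\geq2$, there are a closed $G$-manifold $W$ and an invariant essential sphere $S\subset W$ with two irreducible factors such that
\[
\g(W;G)\leq 3k+1<\g(W|_S;G).
\]
\end{theorem}

\begin{proof}
Let $C=D\times I\subset N$ be as in Lemma \ref{drill}, and let $C^*\subset N^*$ be its mirror copy. These axial cylinders have the same caps $D\times\partial I\subset\partial N$. Let $B$, $\tau$ and $Z$ be as in Lemma \ref{second}. Form
\[
W=(M\setminus C^*)\cup_S(X\setminus B)
\]
by identifying $\partial C^*$ with $\partial B$ equivariantly, side to side and caps to caps. The resulting sphere $S$ has factors $M$ and $X$. Both are irreducible and neither is $S^3$, so $S$ is essential. By Lemma \ref{first},
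\[
\g(W|_S;G)=\g(M;G)+\g(X;G)\geq(3k+1)+1.
\]

It remains to find an equivariant splitting of $W$ of genus $3k+1$. By Lemma \ref{second}(a), the feet of $\tau$ lie in $D\times\partial I$ and miss the fixed points. We can therefore choose a smaller rotated disc $D_0\subset D$ so that the caps of $C_0=D_0\times I\subset N$ are disjoint from the feet of $\tau$. By Lemma \ref{drill},
\[
U_1=N\setminus C_0
\qquad\text{and}\qquad
U_2=N^*\setminus C^*
\]
are handlebodies of genus $2k+1$. The five invariant pieces $U_1$, $C_0$, $U_2$, $Z$ and $\tau$ cover $W$ and have disjoint interiors. Group them as
\[
V=U_1\cup\tau,
\qquad
V'=(U_2\cup Z)\cup C_0.
\]

The $k$ components of $\tau$ meet $U_1$ exactly in their feet. So $V$ is a handlebody of genus $(2k+1)+k$.

The pieces $U_2$ and $Z$ meet exactly in the side of $B$. By Lemma \ref{second}(b), we obtain $U_2\cup Z$ from $U_2$ by adding a collar on this annulus, which changes nothing, and then joining on a ball with $k$ 1-handles. So $U_2\cup Z$ is a handlebody of genus $(2k+1)+(k-1)$. Finally, $C_0$ meets $U_2\cup Z$ exactly in its two caps, which lie in $Z$ by Lemma \ref{second}(a). It is thus one more 1-handle, and $V'$ is a handlebody of genus $3k+1$.

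Hence $W=V\cup V'$ is an equivariant Heegaard splitting of genus $3k+1$.
\end{proof}

\end{document}
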